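\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cl}{\mathscr{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{A short proof of Kellogg's theorem for minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 31A05; Secondary 30C62, 58E20}
\keywords{Dirichlet energy, Kellogg theorem, Hopf differential, Harnack inequality, Annuli}

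\begin{abstract}
Kalaj and Lamel showed that Kellogg's theorem has a counterpart for diffeomorphisms of least Dirichlet energy between doubly connected plane domains. We give a short proof of their theorem, in the sharp form obtained later by Kalaj: if the boundaries are of class $\Cl^{n,\alpha}$, then so is the minimizer, whatever the two conformal moduli are. The Hopf differential makes the logarithm of the normalized complex derivative a holomorphic function with positive real part. Harnack's inequality then gives $\Cl^1$ regularity in a single step, and from that point on one can argue as for conformal mappings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Let $D$ and $\Omega$ be doubly connected domains in $\C$, each bounded by two disjoint Jordan curves. To a diffeomorphism $f$ of $D$ onto $\Omega$, always taken to be sense-preserving, one assigns the \emph{Dirichlet energy}
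\begin{equation}\label{energy}
\E[f]=2\int_D\left(|f_z|^2+|f_{\bar z}|^2\right)d\lambda
=2|\Omega|+4\int_D|f_{\bar z}|^2\,d\lambda ,
\end{equation}
where $\lambda$ is area measure and $|\Omega|=\lambda(\Omega)$. We call $f$ a \emph{minimizer} if no diffeomorphism of $D$ onto $\Omega$ has smaller energy. No boundary values are prescribed. We write $\Cl^{n,\alpha}$ for the class of functions with continuous derivatives up to order $n$, those of order $n$ being H\"older continuous with exponent $\alpha$. A Jordan curve is of class $\Cl^{n,\alpha}$ if its periodic arc-length parameterization is.

When the conformal moduli $\Mod D$ and $\Mod\Omega$ agree, \eqref{energy} shows that the minimizers are the conformal mappings. Their boundary regularity is the subject of the theorem of Kellogg and Warschawski, which was carried over to minimal surfaces by Nitsche \cite{nit}, among others. Kalaj and Lamel \cite{KL} took up the case of arbitrary moduli. For $\Cl^{n,\alpha}$ boundaries they proved that a minimizer is $\Cl^{n,\alpha}$ up to the boundary if $\Mod D\ge\Mod\Omega$, and $\Cl^{1,\alpha/(2+\alpha)}$ if $\Mod D<\Mod\Omega$. Kalaj \cite{K20} then removed the loss in the second case, and also allowed a conformal metric on the target. The purpose of this paper is a simple proof of the following statement, which contains Theorems 1.1 and 1.2 of \cite{KL} and is the Euclidean case of the main theorem of \cite{K20}.

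\begin{theorem}\label{main}
Let $n\ge1$ and $0<\alpha<1$, and let $D$ and $\Omega$ be doubly connected domains with $\Cl^{n,\alpha}$ boundaries. Then every minimizer $f\colon D\to\Omega$ extends to a mapping of class $\Cl^{n,\alpha}(\overline D)$.
\end{theorem}

Both earlier proofs start from a small H\"older exponent, supplied by a length-area argument for $(K,K')$-quasiconformal mappings. They raise it to Lipschitz continuity by repeated use of a lemma of Nitsche. After that, \cite{KL} lifts $f$ to a minimal surface and relies on the boundary theory of \cite{nit}. In \cite{K20} the boundary is flattened, a separate regularity lemma is proved for the flattened component, and the exponent $\alpha$ is reached by way of a square root and the exponent $\alpha/2$.

None of these steps is needed below. Apart from elementary facts about harmonic functions, we use only the two classical theorems recalled in Subsection~\ref{classical}. We do not treat the non-Euclidean metrics of \cite{K20}.

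Section~\ref{strategy} introduces the holomorphic function on which the proof rests. H\"older continuity is established in Section~\ref{holder}, and Theorem~\ref{main} in Section~\ref{proof}. The last section concerns the Jacobian on the boundary.

\subsection{Two classical theorems}\label{classical}
Put $\A_\rho=\{z:\rho<|z|<1\}$.

\begin{proposition}[Kellogg, Warschawski]\label{kellogg}
A doubly connected domain with $\Cl^{n,\alpha}$ boundary can be mapped conformally onto some $\A_\rho$, $0<\rho<1$. Every such mapping, and its inverse, is $\Cl^{n,\alpha}$ up to the boundary.
\end{proposition}

For Jordan domains this is \cite[Theorems 3.5 and 3.6]{pom}. The doubly connected case follows, since two successive Riemann mappings make both boundary curves analytic, and then reflection applies.

By Proposition~\ref{kellogg} and the conformal invariance of the energy, we may assume that $D=\A_\rho$. The proposition also shows that minimizers have finite energy, because a radial stretching between round annuli does. It is convenient to unroll the annulus. With $h=\log(1/\rho)$, we set
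\[
S=\{\zeta=x+iy:\ 0<y<h\},\qquad F(\zeta)=f(e^{i\zeta}).
\]
Thus $F\colon S\to\Omega$ has period $2\pi$, and it suffices to show that $F\in\Cl^{n,\alpha}(\overline S)$. The substitution $\zeta\mapsto ih-\zeta$ corresponds to the automorphism $z\mapsto\rho/z$ and interchanges the two edges of $S$. Hence whatever we prove near the edge $\R$ holds near the other edge too.

\begin{proposition}[Privalov]\label{privalov}
Let $m\ge0$, $0<\beta<1$, and let $U\subset\C$ be open. Suppose that $\Phi$ is holomorphic in $U\cap S$, and that $\re\Phi$ extends continuously to $U\cap\overline S$ and is locally $\Cl^{m,\beta}$ on $U\cap\partial S$. Then $\Phi$ is locally $\Cl^{m,\beta}$ on $U\cap\overline S$.
\end{proposition}

The usual statement concerns Schwarz integrals; see \cite[Chapter II, \S3]{GM}. To localize it, subtract from $\Phi$ the Schwarz integral of a cut-off of the boundary values of $\re\Phi$, and reflect the difference.

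\subsection{The Hopf differential of a minimizer}
The next lemma is well known; see \cite[Lemma 1.2.5]{jost} and \cite[Lemma 6.1]{IKKO}. We include a proof for completeness.

\begin{lemma}\label{hopf}
If $f$ is a minimizer, then $F$ is harmonic and $F_\zeta\overline{F_{\bar\zeta}}$ is a real constant~$k$.
\end{lemma}

\begin{proof}
For $g\in\Cl_c^\infty(\A_\rho)$ and small real $t$, the mapping $f+tg=(\id+t\,g\circ f^{-1})\circ f$ is a diffeomorphism onto $\Omega$. So $f$ is harmonic by Weyl's lemma. Therefore $\varphi=F_\zeta\overline{F_{\bar\zeta}}$ is holomorphic. It is periodic, and integrable over $Q=(0,2\pi)\times(0,h)$.

Let $\eta(\zeta)=\xi(x)\kappa(y)$, where $\xi$ and $\kappa$ are smooth and real, $\xi$ has period $2\pi$, $\kappa=1$ near $0$ and $\kappa=0$ near $h$. For small $t$ the horizontal shift $\phi_t=\id+t\eta$ induces a diffeomorphism of $\A_\rho$. By \eqref{energy} and a change of variables, the competitor $F\circ\phi_t^{-1}$ has energy
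\[
2|\Omega|+4\int_Q\frac{|F_{\bar\zeta}-\mu_tF_\zeta|^2}{1-|\mu_t|^2}\,d\lambda,
\qquad \mu_t=\frac{t\eta_{\bar\zeta}}{1+t\eta_\zeta}.
\]
The derivative at $t=0$ vanishes, so Stokes' formula gives
\[
0=\re\int_Q\varphi\,\eta_{\bar\zeta}\,d\lambda
=\frac12\lim_{y\to0}\int_0^{2\pi}\xi(x)\im\varphi(x+iy)\,dx .
\]
Thus each Fourier coefficient $a_j(y)$ of $\im\varphi(\cdot+iy)$ tends to $0$ as $y\to0$, and by symmetry as $y\to h$. Since $\im\varphi$ is harmonic, $a_j''=j^2a_j$, and hence $a_j\equiv0$. So $\varphi$ is real-valued, and therefore constant.
\end{proof}

\section{A corollary and the strategy of the proof}\label{strategy}

Iwaniec, Koh, Kovalev and Onninen \cite[Theorem 1.1]{IKKO} proved that a minimizer exists whenever $\Mod D\le\Mod\Omega$. Combined with Theorem~\ref{main}, this gives the following.

\begin{corollary}
If $D$ and $\Omega$ have $\Cl^{n,\alpha}$ boundaries and $\Mod D\le\Mod\Omega$, then the least energy is attained by a diffeomorphism of class $\Cl^{n,\alpha}(\overline D)$.
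\end{corollary}

\subsection{Minimizers and functions with positive real part}
Since $F$ is sense-preserving, $|F_\zeta|>|F_{\bar\zeta}|$. If $k=0$, then $f$ is conformal and Theorem~\ref{main} is Proposition~\ref{kellogg}. Otherwise we dilate $\Omega$ by the factor $|k|^{-1/2}$, and so \emph{assume from now on that $k=\pm1$}. Then $|F_\zeta||F_{\bar\zeta}|=1$, whence $|F_\zeta|>1$. Consequently there is a holomorphic function $L=u+i\theta$ in $S$ such that
\begin{equation}\label{L}
F_\zeta=e^{L},\qquad \overline{F_{\bar\zeta}}=ke^{-L},\qquad u>0 .
\end{equation}
In real coordinates this reads
\begin{equation}\label{frame}
F_x=(e^u+ke^{-u})\,e^{i\theta},\qquad F_y=i\,(e^u-ke^{-u})\,e^{i\theta}.
\end{equation}

Each of the three steps of the proof uses one consequence of these formulas.
\begin{enumerate}
\item The derivative $F_{\bar\zeta}$ is bounded. This makes $F$ H\"older continuous with every exponent less than $1$ (Lemma~\ref{hol}).
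\item The harmonic function $u$ is positive. By Harnack's inequality, $L'$ is then controlled by the second derivatives of any single real component of $F$. Choosing the normal component, we find that $L$ is continuous up to the boundary (Lemma~\ref{cont}).
\item The harmonic function $\theta$ is the direction of $F_x$. On the boundary it therefore equals the tangent angle of $\partial\Omega$ (Lemma~\ref{angle}), and Privalov's theorem finishes the proof.
\end{enumerate}

Several ingredients come from earlier work. Up to a constant factor, $e^{-L}$ is the Weierstrass--Enneper parameter $q$ of \cite{KL}. The curves $x\mapsto F(x+iy)$, whose tangent angle is $\theta$, were studied by Koh \cite{koh1,koh2}. The bound on $F_{\bar\zeta}$ underlies Kalaj's observation \cite{K19} that minimizers are $(K,K')$-quasiconformal. In step (1), the passage to a round target appears in \cite{K21}, and splitting off a Cauchy transform is the device of Bers and Vekua. The estimate \eqref{normal} for the normal component is used in \cite{nit,KL,K20}. Step (3) follows the classical derivation of Kellogg's theorem from Lindel\"of's formula for the argument of the derivative \cite[Chapter 3]{pom}. The shortening comes from inequality \eqref{key}, and from the validity of Lindel\"of's formula even at points where $F_x$ vanishes.

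\section{H\"older continuity of minimizers}\label{holder}

\begin{lemma}\label{hol}
For every $\beta\in(0,1)$, the mapping $F$ extends to a $\beta$-H\"older continuous mapping of $\overline S$, which takes $\partial S$ into $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\psi$ map $\Omega$ conformally onto $\A_r$, and let $w$ be a continuous branch of $\log(\psi\circ F)$ in $S$. Since $\psi\circ f$ is a homeomorphism between round annuli, $\re w$ extends continuously to $\overline S$, with the value $0$ on one edge and $\log r$ on the other. By Proposition~\ref{kellogg} and \eqref{L}, the function
\[
w_{\bar\zeta}=\frac{\psi'(F)}{\psi(F)}\,F_{\bar\zeta}
\]
is bounded. Let $U$ be a disk containing $[0,4\pi]\times[0,h]$. The Cauchy transform
\[
T(\zeta)=\frac1\pi\int_{U\cap S}\frac{w_{\bar\zeta}(z)}{\zeta-z}\,d\lambda(z)
\]
has a bounded density, so it is $\beta$-H\"older continuous in $\C$; and $T_{\bar\zeta}=w_{\bar\zeta}$ in $U\cap S$ \cite[Chapter I]{vek}. Thus $w-T$ is holomorphic in $U\cap S$, and its real part has $\beta$-H\"older boundary values on $U\cap\partial S$. By Proposition~\ref{privalov}, $w$ is $\beta$-H\"older continuous on $[0,4\pi]\times[0,h]$. The lemma follows, because $F=\psi^{-1}(e^w)$ is periodic and $\psi^{-1}$ is Lipschitz.
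\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $\Gamma$ be the component of $\partial\Omega$ which contains $F(\R)$. Let $\gamma\colon\R\to\Gamma$ be its periodic arc-length parameterization, oriented so that $i\gamma'$ is the inner normal. We write
\[
\gamma'=e^{i\vartheta},\qquad F(x)=\gamma(s(x))\quad(x\in\R),
\]
with real continuous functions $\vartheta$ and $s$. By hypothesis, $\vartheta$ is locally $\Cl^{n-1,\alpha}$.

\subsection{The minimizer is $\Cl^1$ up to the boundary}

\begin{lemma}\label{cont}
The function $L$ extends continuously to $\overline S$. Hence $F\in\Cl^1(\overline S)$, and \eqref{frame} holds on $\overline S$.
\end{lemma}

\begin{proof}
Choose $\beta<1$ so that $\sigma=\beta(1+\alpha)$ lies in $(1,2)$. Fix $x_0\in\R$, let $\nu$ be a unit normal of $\Gamma$ at $F(x_0)$, and consider the bounded harmonic function
\[
v=2\re\bigl(\bar\nu\,(F-F(x_0))\bigr).
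\]
We estimate $v_{\zeta\zeta}$ from both sides at the point $x_0+iy$, where $0<y\le h/2$. Constants denoted by $C$ do not depend on $x_0$ or $y$.

By \eqref{L}, $v_\zeta=\bar\nu e^L+k\nu e^{-L}$, and so
\[
|v_{\zeta\zeta}|=|\bar\nu e^L-k\nu e^{-L}|\,|L'|\ge(e^u-e^{-u})|L'|\ge2u\,|L'|.
\]
The function $u$ is positive and harmonic in the disk of radius $y$ about $x_0+iy$. Harnack's inequality therefore gives $|L'|=|\nabla u|\le2u/y$ at the center. Together, the two inequalities yield
\begin{equation}\label{key}
y\,|L'|^2\le|v_{\zeta\zeta}| .
\end{equation}

We turn to the upper bound. Since $\gamma'$ is $\alpha$-H\"older continuous and the shorter arc between two points of $\Gamma$ is comparable to the chord, a point $q\in\Gamma$ lies within $C|q-p|^{1+\alpha}$ of the tangent line at $p\in\Gamma$. By Lemma~\ref{hol},
\begin{equation}\label{normal}
|v(t)|\le C|F(t)-F(x_0)|^{1+\alpha}\le C|t-x_0|^\sigma,\qquad t\in\R .
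\end{equation}
Let $P(\zeta)=\frac1\pi\int_\R v(t)\im\frac1{t-\zeta}\,dt$ be the Poisson integral of $v|_\R$. As $\sigma<2$,
\[
|P_{\zeta\zeta}(x_0+iy)|\le\frac1\pi\int_\R\frac{|v(t)|\,dt}{|t-x_0-iy|^3}
\le C\int_\R\frac{|t|^\sigma\,dt}{(t^2+y^2)^{3/2}}\le Cy^{\sigma-2}.
\]
The difference $v-P$ vanishes on $\R$ and is bounded by $4\diam\Omega$. By reflection it is harmonic in $|\im\zeta|<h$, so its second derivatives are bounded by $C$ for $|\im\zeta|\le h/2$. Hence $|v_{\zeta\zeta}(x_0+iy)|\le Cy^{\sigma-2}$, and \eqref{key} gives
\[
|L'(x_0+iy)|\le Cy^{(\sigma-3)/2}.
\]
Because $\sigma>1$, the right-hand side is integrable at $y=0$. So $L(\cdot+iy)$ converges uniformly on $\R$ as $y\to0$. By symmetry the same holds as $y\to h$.
\end{proof}

\subsection{The tangent angle on the boundary}

Lemma~\ref{cont} shows that $s\in\Cl^1(\R)$ and $F_x=s'e^{i\vartheta(s)}$ on $\R$. Put $\omega=\theta-\vartheta\circ s$. This is a continuous function on $\R$, and $e^{i\omega}$ has period $2\pi$. By \eqref{frame},
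\begin{equation}\label{speed}
s'=(e^u+ke^{-u})\,e^{i\omega}\qquad\text{on }\R .
\end{equation}

\begin{lemma}\label{angle}
The function $\omega$ is constant.
\end{lemma}

\begin{proof}
Since $s'$ is real, $(e^u+ke^{-u})\sin\omega=0$. If $k=1$, then $\sin\omega\equiv0$ and we are done.

Let $k=-1$. As $F(S)\subset\Omega$, the component of $F_y$ along the inner normal $ie^{i\vartheta(s)}$ is nonnegative on $\R$. By \eqref{frame} this component is $(e^u+e^{-u})\cos\omega$, so $\cos\omega\ge0$. After adding a multiple of $2\pi$ to $\vartheta$, we thus have $|\omega|\le\pi/2$. In particular $\omega$ is periodic, and $|\omega|$ attains its maximum at some point $x_0$.

Suppose that $\omega(x_0)\ne0$. Then $\sin\omega\ne0$ on an open interval $I\ni x_0$. Hence $u=0$ on $I$, and $s$ is constant on $I$ by \eqref{speed}. By reflection $L$ is holomorphic across $I$. Since $u>0$ in $S$, Hopf's boundary point lemma gives $u_y(x_0)>0$. Therefore
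\[
\omega'(x_0)=\theta_x(x_0)=-u_y(x_0)<0,
\]
which is impossible at an extremum of $\omega$. So $\omega\equiv0$.
\end{proof}

\subsection{The minimizer is $\Cl^{n,\alpha}$ up to the boundary}

By Lemma~\ref{angle} and \eqref{speed}, on $\R$ we have
\begin{equation}\label{system}
\theta=\vartheta\circ s+\mathrm{const},\qquad s'=\pm(e^u+ke^{-u}),
\end{equation}
with a fixed sign. In this paragraph H\"older classes are meant locally on $\R$ or on $S\cup\R$. Since $s\in\Cl^1$, the first equation gives $\theta|_\R\in\Cl^{0,\alpha}$. Proposition~\ref{privalov}, applied to $-iL$, shows that $L\in\Cl^{0,\alpha}$. Now suppose that $L\in\Cl^{m-1,\alpha}$ for some $m$ with $1\le m\le n-1$. Then $s\in\Cl^{m,\alpha}$ by the second equation, $\theta|_\R\in\Cl^{m,\alpha}$ by the first, and $L\in\Cl^{m,\alpha}$ by Proposition~\ref{privalov}. By induction, $L\in\Cl^{n-1,\alpha}$.

The same is true near the other edge. By \eqref{L} and periodicity, $F\in\Cl^{n,\alpha}(\overline S)$, and Theorem~\ref{main} is proved. \qed

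\section{Concluding remark}

Kalaj and Lamel also conjectured in \cite{KL} that a minimizer remains a diffeomorphism on the boundary when $\Mod D\le\Mod\Omega$. For $n\ge2$ this can be read off from \eqref{system}. If the moduli are equal, then $f$ is conformal and Proposition~\ref{kellogg} applies. If $\Mod D<\Mod\Omega$, then $z^2f_z\overline{f_{\bar z}}$ is a positive constant by \cite[Corollary 5.2]{K14}, which means that $k=-1$. Suppose that $u(x_0)=0$ for some $x_0\in\R$. Then $s'(x_0)=0$, so $\theta_x(x_0)=0$ by the chain rule. On the other hand $L$ is $\Cl^1$ up to the boundary, and Hopf's lemma gives $\theta_x(x_0)=-u_y(x_0)<0$, a contradiction. Hence the Jacobian $e^{2u}-e^{-2u}$ of $F$ is positive on all of $\overline S$. Being injective in $D$, the mapping $f$ is then a diffeomorphism of $\overline D$ onto $\overline\Omega$. This argument differentiates $\vartheta$, and we make no claim about this part of the conjecture for $n=1$.

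\end{document}
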